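\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\ri}{ri}

\title{Hedge Converges in Every Potential Game\\ at the Regret-Optimal Learning Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hedge, the entropic instance of follow the regularized leader (FTRL), attains optimal regret when its learning rate decays as $1/\sqrt t$. Existing proofs that it converges in potential games either assume a generic game or replace the players' random actions by expectations. We prove that in \emph{every} finite potential game, with sampled actions and the rate $1/\sqrt t$, the mixed strategies converge almost surely to a single Nash equilibrium. The potential is constant on the support of the limit, so in a game without ties the players eventually repeat one pure equilibrium forever. Convergence extends to the rates $t^{-\alpha}$ with $1/2\le\alpha<1$, to Tsallis regularizers, and to mirror descent. Purity, on the other hand, can fail for every $\alpha>1/2$. The main difficulty is that the squared learning rates are not summable. We overcome it by showing that the sampled dynamics are approximately time reversible, which cancels the second-order effect of the noise on the potential.
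\end{abstract}

\section{Introduction}

\emph{Hedge} \citep{FS97} is the standard algorithm for learning in a repeated game. In round $t$, a player draws an action with probability proportional to $\exp(\eta_tY)$, where $Y$ is the total payoff that the action would have earned so far. With $\eta_t\propto1/\sqrt t$, its regret is $O(\sqrt t)$ against any opponents, which is the optimal order \citep{CL06}. Replacing the entropy by other regularizers gives \emph{follow the regularized leader} (FTRL).

Small regret does not make play converge to a Nash equilibrium, even in a potential game \citep{KPT09}. Nor does monotone improvement of the potential. \citet{APPS26a} recently exhibited a smooth objective on which continuous-time FTRL improves monotonically and yet never approaches stationarity. They also proved that continuous-time FTRL with Euclidean regularization converges in every finite potential game. That result concerns a deterministic flow. The algorithm that has the regret guarantee takes discrete steps, lowers its learning rate, and responds to random actions, and its potential is no longer monotone. For sampled play, convergence has been established in generic games \citep{KPT09,HCM17}. But continua of equilibria are common; for instance, they arise whenever a player can be indifferent between two identical resources. This leaves a basic question:
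\begin{quote}\centering
\emph{Does Hedge, with sampled actions and its standard learning rate,\\ converge in every potential game?}
\end{quote}
We show that it does.

\subsection{Our results}

We use the usual full-information model: after each round, a player sees what each of its actions would have earned against the actions that the others drew.

\begin{theorem}\label{thm:informal}
Suppose that every player in a finite weighted potential game runs Hedge with a learning rate proportional to $1/\sqrt t$. Then, almost surely, the mixed strategies converge to a single Nash equilibrium, and the potential is constant on the support of that equilibrium.
\end{theorem}

There is no assumption on the payoffs, the initialization, or the size of the learning-rate constants. Theorem~\ref{thm:main} gives the general statement. It proves convergence for all rates $t^{-\alpha}$ with $\alpha\in[1/2,1)$, for both FTRL and mirror descent, and for a class of steep regularizers that includes the Tsallis entropies. Different players may use different regularizers.

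Theorem~\ref{thm:informal} depends on the kind of noise that sampling creates. To see this, suppose that the payoffs are constant but are observed with independent $\pm1$ errors. The scores that Hedge exponentiates are then random walks divided by $\sqrt t$, so the strategies oscillate forever. A proof must therefore show that sampling noise dies out fast enough on its own.

\paragraph{Proof overview} We study the dynamics on windows $[T,2T]$. During a window, the strategies can travel a constant distance while the potential gains only about $T^{-1/2}$. The usual bound on the second-order (It\^o) term of the potential is $\sum_{t=T}^{2T}\eta_t^2=\Theta(1)$, which is far too large to detect such a gain.

Our first step removes this term. A player's update does not depend on the action that this player drew. We deduce that, up to a polynomial factor in probability, the actions in a window could have been generated \emph{backward} in time by the same sampling rule. Martingale concentration therefore holds in both directions of time (Lemma~\ref{lem:reverse}). Averaging the forward and backward expansions of the potential cancels the second-order term and yields an approximate potential property (Lemma~\ref{lem:energy}).

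The remaining error is negligible in windows where the drift has large energy. In the other windows, we prove that the potential is constant on the actions that carry appreciable probability (Lemma~\ref{lem:plateau}). Otherwise, the noise would make some derivative of the potential fluctuate, and this would force the energy to be large. The noise is thus polynomially small in those windows. Finally, we treat the learning rate as one more coordinate and apply the Kurdyka--\L{}ojasiewicz inequality (Section~\ref{sec:main}).

\paragraph{Convergence to pure equilibria} In a game without ties, Theorem~\ref{thm:informal} implies that the realized actions eventually settle on one pure equilibrium (Corollary~\ref{cor:pure}). The exponent $1/2$ is the largest for which this is true: for each $\alpha>1/2$, there is a game without ties in which Hedge converges to a fully mixed equilibrium with positive probability (Proposition~\ref{prop:mixed}).

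\subsection{Further related work}

\paragraph{Learning in potential games} \citet{KPT09} analyzed multiplicative weights with a small learning rate through its continuous-time limit. They identified the \emph{weakly stable} equilibria as its outcomes and showed that these are pure in almost all congestion games. The limits in Theorem~\ref{thm:informal} are weakly stable, since each player is indifferent on its support against every profile in the others' supports. \citet{HCM17} proved almost sure convergence of exponential weights with decreasing steps in generic potential games. They also allow noisy payoffs and bandit feedback, which we do not treat. \citet{PPP17} studied constant steps with expected payoffs. \citet{APPS26b} proved exponential lower bounds on the convergence time of FTRL with expected payoffs and rates $t^{-\alpha}$; our results are asymptotic. For regret matching, the analogous convergence statement fails \citep{LQSL26}.

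\paragraph{Gradient inequalities} \citet{CS26} and \citet{CFS26} proved that deterministic mirror descent converges for subanalytic objectives under entropic and related regularizers. We use the same kind of change of variables as they do to obtain a gradient inequality up to the boundary. \L{}ojasiewicz-type analyses of stochastic gradient descent \citep{Tad15,DK24} need square-summable steps, and more, when the noise persists. Stochastic approximation \citep{Ben99} tolerates larger steps. However, it only locates the limit points among the rest points of the mean dynamics, which can form continua and need not be equilibria.

\paragraph{Time reversal} Forward--backward martingale decompositions were introduced for symmetric Markov processes by \citet{LZ88}. Our process is neither stationary nor reversible. Its approximate reversibility is a stochastic counterpart of the volume preservation of FTRL in games \citep{Flo20}. The proof of Lemma~\ref{lem:plateau} follows the idea behind the lemma of \citet{Nor86}: a semimartingale that stays small has small quadratic variation.

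\section{Preliminaries}

Throughout, $|\cdot|$ is the Euclidean norm. The letters $C$ and $c$ denote positive constants that do not depend on time and may change from line to line. The notation $\tO$ hides powers of $\log T$.

\subsection{Potential games}

Each player $i\in[n]$ has a finite action set $\cA_i$ and a payoff function $u_i$ on $\cA=\prod_i\cA_i$. The game is a \emph{weighted potential game} \citep{MS96} if there are $\phi:\cA\to\R$ and weights $w_i>0$ such that $u_i(a)-w_i\phi(a)$ does not depend on $a_i$. Congestion games and common-payoff games are examples.

Let $\cX=\prod_i\Delta(\cA_i)\subset\R^d$, where $d=\sum_i|\cA_i|$. A mixed profile $x$ assigns probability $x(a)=\prod_ix_i[a_i]$ to $a\in\cA$. Let $\Phi(x)=\sum_ax(a)\phi(a)$, a multilinear function on $\R^d$. Define $U(a)\in\R^d$ by $U_i(a)[k]=\phi(k,a_{-i})$. For $x\in\cX$,
\[
v(x):=\nabla\Phi(x)=\sum_ax(a)U(a),
\]
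and $x$ is a Nash equilibrium exactly when it maximizes $\ip{v(x)}{\cdot}$ over $\cX$. We call a product set $\prod_iB_i\subseteq\cA$ a \emph{plateau} if $\phi$ is constant on it.

\subsection{Follow the regularized leader and its geometry}

Below, \emph{definable} means definable in the real field with exponentiation. This structure is o-minimal \citep{Wil96} and contains polynomials, logarithms, and real powers.

\begin{definition}
A regularizer $h_i(x_i)=\sum_k\theta_i(x_i[k])$ is \emph{admissible} if $\theta_i$ is definable, continuous on $[0,1]$, and $C^4$ on $(0,1]$, and if for some $p_i\in[1,2)$,
\[
\theta_i''(s)\ge cs^{-p_i}\qquad\text{and}\qquad|\theta_i^{(j)}(s)|\le Cs^{2-j-p_i}\quad(j=2,3,4).
\]
\end{definition}

Examples are the negative entropy $s\log s$, the Tsallis regularizers $-s^{2-p}$ with $1<p<2$, and their positive combinations.

Fix $\alpha\in[1/2,1)$, $\lambda\ge0$, constants $\eta_i>0$, and initial scores $Y_i\in\R^{\cA_i}$. In round $t\ge1$, the players independently draw actions $A_i^t\sim x_i^t$, where
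\begin{equation}\label{eq:alg}
x_i^t=\argmax_{x_i\in\Delta(\cA_i)}\Big\{\eta_it^{-\lambda}\Big\langle x_i,\;Y_i+\sum_{s<t}s^{\lambda-\alpha}u_i(\cdot,A^s_{-i})\Big\rangle-h_i(x_i)\Big\}.
\end{equation}
For $\lambda=\alpha$ this is FTRL with learning rate $\eta_it^{-\alpha}$, and it is Hedge when $h_i$ is the negative entropy. For $\lambda=0$ it is mirror descent with steps $\eta_it^{-\alpha}$.

Adding a constant to all scores of a player does not affect \eqref{eq:alg}. After dividing $h_i$ by $\eta_iw_i$, we may therefore put $h=\sum_ih_i$ and write
\begin{equation}\label{eq:rec}
x^t=Q(z^t):=\argmax_{x\in\cX}\{\ip{z^t}{x}-h(x)\},\qquad
z^{t+1}=\Big(\frac t{t+1}\Big)^{\lambda}\big(z^t+t^{-\alpha}U(A^t)\big).
\end{equation}
In particular, $|z^t|\le Ct^{1-\alpha}$, and $\Delta z^t:=z^{t+1}-z^t$ satisfies $|\Delta z^t|\le Ct^{-\alpha}$.

For $x$ in the relative interior $\ri\cX$, define a seminorm and a symmetric matrix $M(x)$ by
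\[
\|\xi\|_x^2=\ip{\xi}{M(x)\xi}=\sum_i\min_{\mu\in\R}\sum_{k\in\cA_i}\frac{(\xi_i[k]-\mu)^2}{\theta_i''(x_i[k])}.
\]
We write $\ip\xi\zeta_x=\ip{\xi}{M(x)\zeta}$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[The choice map]\label{lem:geom}
The map $Q$ is $C^3$ with values in $\ri\cX$. For $x=Q(z)$, the following hold.
\begin{enumerate}
\item[(a)] $DQ(z)=M(x)$, and this matrix is bounded and Lipschitz in $z$. The logarithm of each coordinate of $Q$ is Lipschitz. If $|z'-z|\le1$, then $\|\cdot\|_{Q(z')}\le C\|\cdot\|_x$.
\item[(b)] $|D^2Q(z)[\xi,\xi]|\le C\|\xi\|_x^2$ and $|D^3Q(z)[\xi,\xi,\xi]|\le C\|\xi\|_x^2|\xi|$.
\item[(c)] $z-\nabla h(x)$ is constant on each player's block, and $\|z\|_x\le C$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Gradient inequalities]\label{lem:KL}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\ell\in\R$ there is $\vartheta\in[1/2,1)$ such that $|\Phi(x)-\ell|^\vartheta\le C\|v(x)\|_x$ whenever $x\in\ri\cX$ and $\Phi(x)$ is close enough to $\ell$.
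\item[(b)] For each definable $C^1$ function $f(x,\rho)$ on $\ri\cX\times(0,1)$, there is a positive, increasing, concave $C^1$ function $\psi$ on an interval $(0,\delta)$ such that $\psi'(f)\,(\|\nabla_xf\|_x+|\partial_\rho f|)\ge1$ wherever $0<f<\delta$.
\end{enumerate}
\end{lemma}

\section{A potential property under sampling}

A \emph{window} is an interval $[T,2T]$ in which $T$ is a power of two.

\subsection{Time reversal}

The action profile $A^t$ is drawn from $x^t$. The following lemma says that, for purposes of concentration, we may also pretend that it was drawn from $x^{t+1}$.

\begin{lemma}[Two-sided concentration]\label{lem:reverse}
Let $g_t(z,a)$ be deterministic real functions with $\sum_aQ(z)(a)\,g_t(z,a)=0$. Suppose that, for some $K\geq1$ and all large $t$, they are bounded by $t^K$ and $t^K$-Lipschitz in $z$ on $\{|z|\le t\}$. Put $V_t=\sum_ax^t(a)g_t(z^t,a)^2$ and $R_t=\max_a|g_t(z^t,a)|$. Almost surely, in all sufficiently late windows and for all $T\le r<s\le2T$, both
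\[
\Big|\sum_{t=r}^{s-1}g_t(z^t,A^t)\Big|\qquad\text{and}\qquad\Big|\sum_{t=r}^{s-1}g_{t+1}(z^{t+1},A^t)\Big|
\]
are at most $\Lambda\log^2T$, where $\Lambda=\big(\sum_{t=r}^sV_t\big)^{1/2}+\max_{r\le t\le s}R_t+1/T$.
\end{lemma}

\begin{proof}
We show that the failure probability in a window is at most $T^Ce^{-c\log^2T}$. The Borel--Cantelli lemma then gives the claim.

\emph{The forward sum.} For martingale differences bounded by $L$, the probability that their sum exceeds $y$ in absolute value while their conditional variances sum to at most $L^2$ is at most $2\exp(-y^2/(2L^2+2Ly/3))$ \citep{Fre75}. Apply this with $y=\frac14L\log^2T$, after discarding the terms with $R_t>L$. Take a union bound over $r$, $s$, and the powers of two $L\in[1/T,T^{K+2}]$. Choosing $L\in[\Lambda,2\Lambda)$ shows that the first sum is at most $\frac12\Lambda\log^2T$, except with probability $T^Ce^{-c\log^2T}$.

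\emph{The likelihood ratio.} Condition on the history before round $T$. A sequence $\omega=(a^T,\dots,a^{2T-1})$ then determines all $z^t$ and $x^t$ in the window, and
\[
\Prob(\omega)=\prod_tx^t(a^t)=e^{W(\omega)}\prod_tx^{t+1}(a^t),\qquad
W=\sum_{t=T}^{2T-1}\sum_i\log\frac{x_i^t[a_i^t]}{x_i^{t+1}[a_i^t]}.
\]
By Lemma~\ref{lem:geom}(a), $l_k:=\log(x_i^t[k]/x_i^{t+1}[k])=O(T^{-\alpha})$ for every $k\in\cA_i$. The strategy $x_i^{t+1}$ depends on $A^t$ only through $A^t_{-i}$. Hence, given the past and $A^t_{-i}$, the $(t,i)$ term of $W$ has mean
\[
\sum_kx_i^t[k]\,l_k=\sum_kx_i^t[k]\,(l_k+e^{-l_k}-1)=O(T^{-2\alpha}).
\]
Since $T\cdot T^{-2\alpha}\le1$, Azuma's inequality gives $\Prob(W>\log T)\le e^{-c\log^2T}$.

\emph{The backward sum.} Round $z^{2T}(\omega)$ to a nearest point $\zeta(\omega)$ of the grid $T^{-K-3}\mathbb Z^d$. At most $T^C$ grid points arise. For each such point $\zeta$, define a law $\Prob_\zeta$ on sequences as follows. Start from $\hat z^{2T}=\zeta$. For $t=2T-1,\dots,T$, draw $a^t\sim Q(\hat z^{t+1})$ and invert \eqref{eq:rec}:
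\[
\hat z^t=\Big(\frac{t+1}t\Big)^\lambda\hat z^{t+1}-t^{-\alpha}U(a^t).
\]
All these states are $O(T^{1-\alpha})$. Under $\Prob_\zeta$, the terms $g_{t+1}(\hat z^{t+1},a^t)$ are martingale differences in decreasing time. Let $E_\zeta$ be the event that, for some $r$ and $s$, their sum exceeds $\frac12\hat\Lambda\log^2T$ in absolute value, where $\hat\Lambda$ is computed along $\hat z$. The forward argument gives $\Prob_\zeta(E_\zeta)\le T^Ce^{-c\log^2T}$.

If $\zeta=\zeta(\omega)$, then $|\hat z^t-z^t|\le CT^{-K-3}$ throughout the window. By Lemma~\ref{lem:geom}(a), it follows that $\prod_tx^{t+1}(a^t)\le2\Prob_\zeta(\omega)$. Replacing $z$ by $\hat z$ changes the second sum and $\Lambda$ by $O(T^{-2})$. So, if $\omega$ violates the claimed bound on the second sum, then $\omega\in E_{\zeta(\omega)}$. The probability of a violation is therefore at most
\[
\Prob(W>\log T)+2T\sum_\zeta\Prob_\zeta(E_\zeta)\le T^Ce^{-c\log^2T}.\qedhere
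\]
\end{proof}

We apply the lemma to only finitely many families $g_t$. Each is a polynomial in $z$, $Q(z)$, $M(Q(z))$, and powers of $t$, so it meets the regularity assumptions. From now on, we fix an outcome on which all these applications hold and consider only sufficiently late windows.

\subsection{Energy bounds}

Define the drift, its size, and the \emph{energy} of an interval by
\[
b^t=t^{1-\alpha}v(x^t)-\lambda z^t,\qquad N_t=\|b^t\|_{x^t},\qquad
\cE[r,s]=\frac12\sum_{t=r}^{s-1}\Big(\frac{N_t^2}t+\frac{N_{t+1}^2}{t+1}\Big).
\]
Lemma~\ref{lem:geom}(c) gives
\begin{equation}\label{eq:vN}
\big|\,t^{1-\alpha}\|v(x^t)\|_{x^t}-N_t\big|\le C.
\end{equation}
We measure the noise in a window by
\[
\nu_T=T^{-1/4}+T^{1/2-\alpha}\max_{T\le t\le2T}\sigma_t,\qquad\text{where }\sigma_t^2=\sum_ax^t(a)\|U(a)\|_{x^t}^2.
\]
Note that $\nu_T\le C$. Write $\Phi_t=\Phi(x^t)$, and let
\[
D_t=t^{1-\alpha}(\Phi_{t+1}-\Phi_t)-\lambda\big(h(x^{t+1})-h(x^t)\big).
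\]

\begin{lemma}[Potential property]\label{lem:energy}
For $T\le r<s\le2T$,
\begin{align}
\sum_{t=r}^{s-1}D_t&\ge\tfrac34\cE[r,s]-C\nu_T\log^4T,\label{eq:energy}\\
|x^s-x^r|&\le C\sqrt{\frac{s-r}T}\Big(\sqrt{\cE[r,s]}+\nu_T\log^2T\Big)+\frac{C\log^2T}{\sqrt T}.\label{eq:move}
\end{align}
\end{lemma}

At $\alpha=1/2$, a forward expansion alone would give an error of order $\sqrt T$ in \eqref{eq:energy}. Call a window \emph{quiet} if $\cE[T,2T]\le\log^6T$. In a window that is not quiet, the energy dominates the error in \eqref{eq:energy}. For quiet windows, we need to show that $\nu_T$ is small.

\begin{lemma}[Quiet windows lie near plateaus]\label{lem:plateau}
Let $\alpha=1/2$ and $\gamma=9^{-n}/(n+8)$. At every time $t$ of a quiet window, the set $\prod_i\{k:x_i^t[k]\ge T^{-\gamma}\}$ is a plateau, and $\sigma_t^2\le CT^{-\gamma}$.
\end{lemma}

Both proofs are in Appendix~\ref{app}. When $\alpha>1/2$, the quantity $\nu_T$ is polynomially small by definition. So, for every $\alpha\in[1/2,1)$, there is $\varepsilon>0$ such that
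\begin{equation}\label{eq:quiet}
\nu_T\log^4T\le T^{-\varepsilon}\qquad\text{in every late quiet window.}
\end{equation}

\section{Main result: from the potential property to convergence}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider the dynamics \eqref{eq:alg} in a finite weighted potential game, with admissible regularizers, $\alpha\in[1/2,1)$, $\lambda\ge0$, and arbitrary constants $\eta_i>0$ and initial scores. Almost surely, $x^t$ converges to a Nash equilibrium $x^\star$. If $\alpha=1/2$, the support of $x^\star$ is almost surely a plateau.
\end{theorem}

\begin{proof}
We argue on the fixed outcome, so constants may now depend on it.

\paragraph{The potential converges} Since $h$ is bounded, \eqref{eq:energy} gives
\[
\sum_{t=r}^{s-1}t^{1-\alpha}(\Phi_{t+1}-\Phi_t)\ge-C\log^4T
\]
on every subinterval of a window. Summation by parts with the decreasing weights $t^{\alpha-1}$ yields $\Phi_s-\Phi_r\ge-CT^{\alpha-1}\log^4T$. Adding over successive windows, we get $\Phi_s\ge\Phi_r-Cr^{\alpha-1}\log^4r$ for all large $r$ and all $s>r$. Thus $\Phi_t$ converges to some $\ell$, and
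\begin{equation}\label{eq:Fupper}
F_t:=t^{1-\alpha}(\Phi_t-\ell)-\lambda h(x^t)\le C\log^4t.
\end{equation}

\paragraph{All late windows are quiet} Put $e_t=t^{1-\alpha}|\Phi_t-\ell|$. By Lemma~\ref{lem:KL}(a) and \eqref{eq:vN}, after decreasing $\varepsilon$, we have for large $t$
\begin{equation}\label{eq:e}
e_t\le Ct^{-(1-\alpha)(1/\vartheta-1)}(1+N_t)^{1/\vartheta}\le t^{-\varepsilon}(1+N_t^2).
\end{equation}
Also, $F_{t+1}-F_t=D_t+O(e_{t+1}/t)$. Combining this with \eqref{eq:energy} and \eqref{eq:e},
\[
F_s-F_r\ge\tfrac12\cE[r,s]-C\nu_T\log^4T-CT^{-\varepsilon}\qquad(T\le r<s\le2T).
\]
Over a quiet window, $F$ decreases by at most $CT^{-\varepsilon}$, by \eqref{eq:quiet}. Over any other late window, it increases by at least $\frac13\log^6T$. It follows that $F_T$ is bounded below along powers of two. A late window that is not quiet would then give $F_{2T}\ge\frac13\log^6T-C$, contradicting \eqref{eq:Fupper}.

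Consequently, for all large $r$ and all $r<s\le8r$,
\begin{equation}\label{eq:clean}
F_s-F_r\ge\tfrac12\cE[r,s]-Cr^{-\varepsilon},\qquad|x^s-x^r|\le C\sqrt{\cE[r,s]}+Cr^{-\varepsilon}.
\end{equation}
Here we split $[r,s]$ among at most four windows and used \eqref{eq:move} and \eqref{eq:quiet}.

\paragraph{The strategies converge} For each large $j$, let $t_j$ minimize $N_t$ over the window $[4^j,2\cdot4^j]$. Then $2\le t_{j+1}/t_j\le8$. Set
\[
\rho_j=t_j^{-\varepsilon/4},\qquad L_j=\big(\cE[t_j,t_{j+1}]+\rho_j^2\big)^{1/2}.
\]
The window containing $t_j$ is quiet and lies inside $[t_{j-1},t_{j+1}]$. Hence $N_{t_j}\le C\log^3t_j$ and $N_{t_j}\le C(L_{j-1}+L_j)$. In particular, \eqref{eq:e} gives $e_{t_j}\le\rho_j^2$.

Consider the definable function
\[
G(x,\rho)=\rho^{-4(1-\alpha)/\varepsilon}(\Phi(x)-\ell)-\lambda h(x)-\rho^2.
\]
The values $G_j:=G(x^{t_j},\rho_j)=F_{t_j}-\rho_j^2$ are bounded. By \eqref{eq:clean},
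\[
G_{j+1}-G_j\ge\tfrac12\cE[t_j,t_{j+1}]-C\rho_j^4+(1-2^{-\varepsilon/2})\rho_j^2\ge cL_j^2
\]
for large $j$. So $G_j$ eventually increases strictly to a limit $G_\infty$. At the point $(x^{t_j},\rho_j)$, Lemma~\ref{lem:geom}(c) gives $\|\nabla_xG\|_x=N_{t_j}$, while $|\partial_\rho G|\le Ce_{t_j}/\rho_j+2\rho_j\le C\rho_j$.

Apply Lemma~\ref{lem:KL}(b) to $G_\infty-G$, and write $\psi_j=\psi(G_\infty-G_j)$. Concavity implies
\[
\psi_j-\psi_{j+1}\ge\psi'(G_\infty-G_j)(G_{j+1}-G_j)\ge\frac{cL_j^2}{L_{j-1}+L_j}.
\]
By the AM--GM inequality, $L_j\le\frac14(L_{j-1}+L_j)+C(\psi_j-\psi_{j+1})$. Summing over $j$ gives $\sum_jL_j<\infty$. By \eqref{eq:clean}, $|x^t-x^{t_j}|\le CL_j$ for $t_j\le t\le t_{j+1}$. Therefore $x^t$ converges to a point $x^\star$.

\paragraph{The limit is an equilibrium} The martingale $\sum_t(U(A^t)-v(x^t))/t$ is bounded in $L^2$, so it converges almost surely. Since $1+\lambda-\alpha>0$, Kronecker's lemma gives
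\begin{equation}\label{eq:scores}
t^{\alpha-1}z^t=t^{-(1+\lambda-\alpha)}\Big(z^1+\sum_{s<t}s^{\lambda-\alpha}U(A^s)\Big)\longrightarrow\frac{v(x^\star)}{1+\lambda-\alpha}.
\end{equation}
The point $x^t$ maximizes $\ip{t^{\alpha-1}z^t}{x}-t^{\alpha-1}h(x)$ over $\cX$, and $h$ is bounded. In the limit, $x^\star$ maximizes $\ip{v(x^\star)}{x}$, so it is a Nash equilibrium. If $\alpha=1/2$, its support is eventually contained in the plateau given by Lemma~\ref{lem:plateau}.
\end{proof}

\section{Convergence to pure equilibria}

A game has \emph{no ties} if a player's payoff changes whenever that player alone changes action. Such a game may still have degenerate mixed equilibria, or a continuum of them.

\begin{corollary}\label{cor:pure}
Suppose that all players use Hedge with $\alpha=1/2$ in a finite weighted potential game without ties. Almost surely, one pure Nash equilibrium is played in all but finitely many rounds.
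\end{corollary}

\begin{proof}
Every plateau is a single profile, so $x^\star$ is a pure equilibrium, and it is strict. By \eqref{eq:scores}, every other action has probability at most $e^{-c\sqrt t}$ for large $t$. These probabilities are summable, so the conditional Borel--Cantelli lemma applies.
\end{proof}

\begin{proposition}\label{prop:mixed}
For every $\alpha\in(1/2,1)$, there is a common-payoff game without ties in which Hedge, with zero initial scores and any learning rate $\eta t^{-\alpha}$, converges to a fully mixed equilibrium with positive probability.
\end{proposition}

\begin{proof}
Choose $\kappa\in(1/2,\alpha)$ and $n$ with $(n-1)(\alpha-\kappa)>1$. Take $\cA_i=\{-1,1\}$ and $\phi(a)=\prod_ia_i$. Let $y_i^t=2\sum_{s<t}\prod_{j\ne i}A_j^s$ be the score difference of player $i$. The conditional mean of $A_i^t$ is $\tanh(\eta t^{-\alpha}y_i^t/2)$.

Take a large $T$ such that $2^n$ divides $T-1$. With positive probability, all profiles occur equally often before round $T$, and then $y^T=0$. Condition on this event. By Azuma's inequality and a union bound, with probability at least $1/2$, the martingale part of $y_i^t-y_i^T$ is at most $t^\kappa/2$ in absolute value for all $i$ and all $t\ge T$. As long as all $|y_j^t|\le t^\kappa$, the accumulated drift is at most $\sum_{t\ge T}2(\eta t^{\kappa-\alpha})^{n-1}\le1$. By induction, $|y_i^t|\le t^\kappa$ for all $t\ge T$. Thus $x^t$ tends to the uniform profile, which is an equilibrium.
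\end{proof}

\section{Conclusions}

Hedge converges to a Nash equilibrium in every finite potential game, with sampled actions and the learning rate that gives optimal regret. The proof uses two features of games: a player's update ignores its own draw, and the potential is multilinear. The first makes the dynamics approximately reversible, and the second forces the noise to vanish.

Our argument does not cover $\alpha<1/2$, the Euclidean regularizer, or the logarithmic barrier. It also does not cover importance-weighted bandit feedback, where a player's update does depend on its own draw.

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
It suffices to consider one player, whose index we omit. Since $p\ge1$, we have $\theta'(s)\to-\infty$ as $s\downarrow0$. The maximizer is therefore interior, and $z[k]-\theta'(x[k])$ does not depend on $k$. The implicit function theorem shows that $Q$ is $C^3$.

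Put $m=1/\theta''$. Admissibility gives $cs^p\le m(s)\le Cs^p$, $|m'|\le C$, and $|mm''|\le C$. Also, $\sum_km(x[k])\ge c$. Since $|\theta'(s)|\le C+C\int_s^1r^{-p}\,dr$ and $p<2$, the function $m(\theta')^2$ is bounded. This proves (c).

Consider the curve $x(\tau)=Q(z+\tau\xi)$, and write $m_k=m(x[k])$ and $m_k'=m'(x[k])$. Differentiating the optimality conditions gives
\[
\dot x[k]=m_k\delta_k,\qquad\delta_k=\xi[k]-\mu,\qquad\mu=\frac{\sum_km_k\xi[k]}{\sum_km_k}.
\]
Thus $\dot x=M(x)\xi$ and $\|\xi\|_x^2=\sum_km_k\delta_k^2$. We have $|\dot x[k]|\le Cx[k]\,|\xi|$ and $|\dot m_k|\le Cm_k|\xi|$, and (a) follows. Next,
\[
\ddot x[k]=m_k'm_k\delta_k^2-m_k\dot\mu,\qquad
\dot\mu=\frac{\sum_km_k'm_k\delta_k^2}{\sum_km_k},
\]
so both are $O(\|\xi\|_x^2)$. The derivatives of $m_k$, $m_k'$, and $\delta_k$ are $O(m_k|\xi|)$, $O(|\xi|)$, and $O(\|\xi\|_x^2)$, respectively. Differentiating the last display once more proves (b).
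\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
We use the inequality of \citet{Kur98}, in its version for submanifolds \citep{BDLS07}. Let $f$ be a positive $C^1$ function on a bounded smooth submanifold of Euclidean space, with both definable in an o-minimal structure. Then there is a positive increasing $C^1$ function $\psi$, definable in the same structure, such that $\psi'(f)\,|\operatorname{grad}f|\ge1$ wherever $f$ is small enough. We can take $\psi$ concave, because $\psi'$ is monotone near zero and a linear $\psi$ works if $\psi'$ is bounded. For semialgebraic data, Puiseux expansion allows $\psi(s)=Cs^{1-\vartheta}$ with $\vartheta\in[1/2,1)$.

The substitution $y_i[k]=x_i[k]^{1-p_i/2}$ maps $\ri\cX$ diffeomorphically onto a bounded definable submanifold. It pulls the Euclidean metric back to one that is uniformly comparable to $\sum_{i,k}\theta_i''(x_i[k])\,dx_i[k]^2$. The dual norm of the latter on the tangent space of $\cX$ is $\|\cdot\|_x$. Applying the inequality on $\{f>0\}$, with the additional coordinate $\rho$, proves (b).

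For (a), replace all $p_i$ by a rational number in $[\max_ip_i,2)$. Up to a constant, this only decreases $\|\cdot\|_x$, and it makes the substitution semialgebraic. Now apply the inequality to $|\Phi-\ell|$ on $\{\Phi\ne\ell\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Write $\nu=\nu_T$ and $\cE=\cE[r,s]$, so that $\sum_{t=r}^sN_t^2/T\le4\cE$. Define the forward and backward noises
\[
\xi^t=U(A^t)-v(x^t),\qquad\bar\xi^t=U(A^t)-v(x^{t+1}).
\]
The recursion \eqref{eq:rec} has the two expansions
\begin{equation}\label{eq:two}
\Delta z^t=\frac{b^t}t+t^{-\alpha}\xi^t+O(T^{-1-\alpha})=\frac{b^{t+1}}{t+1}+(t+1)^{-\alpha}\bar\xi^t+O(T^{-1-\alpha}).
\end{equation}
The conditional mean of $t^{-2\alpha}\|\xi^t\|_{x^t}^2$ is at most $t^{-2\alpha}\sigma_t^2\le\nu^2/T$. Applying Lemma~\ref{lem:reverse} to the centered version of this quantity and using \eqref{eq:two}, we get
\begin{equation}\label{eq:qv}
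\sum_{t=r}^{s-1}\|\Delta z^t\|_{x^t}^2\le\frac{C\cE}T+C\nu^2\frac{s-r}T+\frac{C\log^2T}{\sqrt T}.
\end{equation}

\emph{The potential.} Put $z(\tau)=z^t+\tau\Delta z^t$, $x(\tau)=Q(z(\tau))$, and $\varphi(\tau)=t^{1-\alpha}\Phi(x(\tau))-\lambda h(x(\tau))$. Then $D_t=\varphi(1)-\varphi(0)$. By Lemma~\ref{lem:geom}(c),
\[
\varphi'(\tau)=\ip{t^{1-\alpha}v(x(\tau))-\lambda z(\tau)}{\dot x(\tau)}.
\]
Differentiate twice more, and use Lemma~\ref{lem:geom}(a,b) and $|z(\tau)|\le CT^{1-\alpha}$. Since $\alpha\ge1/2$, this gives
\[
|\varphi'''(\tau)|\le CT^{1-\alpha}|\Delta z^t|\,\|\Delta z^t\|_{x^t}^2\le C\|\Delta z^t\|_{x^t}^2.
\]
The trapezoid rule now yields $D_t=\frac12(\varphi'(0)+\varphi'(1))+O(\|\Delta z^t\|_{x^t}^2)$. Use the first expansion in \eqref{eq:two} at $\tau=0$ and the second at $\tau=1$:
\begin{align*}
\varphi'(0)&=\frac{N_t^2}t+t^{-\alpha}\ip{b^t}{\xi^t}_{x^t}+O(N_tT^{-1-\alpha}),\\
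\varphi'(1)&=\frac{N_{t+1}^2}{t+1}+(t+1)^{-\alpha}\ip{b^{t+1}}{\bar\xi^t}_{x^{t+1}}+O\big((1+N_{t+1})T^{-1-\alpha}\big).
\end{align*}
In the second line, we replaced $t^{1-\alpha}$ by $(t+1)^{1-\alpha}$. This costs $O(T^{-2\alpha}\|v(x^{t+1})\|_{x^{t+1}})$, which \eqref{eq:vN} bounds by the stated remainder.

The two noise terms are the forward and backward terms of Lemma~\ref{lem:reverse} for
\[
g_t(z,a)=t^{-\alpha}\ip{t^{1-\alpha}v(x)-\lambda z}{U(a)-v(x)}_x,\qquad x=Q(z).
\]
Here $V_t\le t^{-2\alpha}N_t^2\sigma_t^2\le\nu^2N_t^2/T$. Also, $\|v(x^t)\|_{x^t}\le\sigma_t$ and \eqref{eq:vN} give
\[
R_t\le Ct^{-\alpha}N_t\le C(t^{1-2\alpha}\sigma_t+t^{-\alpha})\le C\nu.
\]
Each noise sum is therefore $O(\nu(1+\sqrt\cE)\log^2T)$. By Cauchy--Schwarz, the remainders in $\varphi'(0)$ and $\varphi'(1)$ sum to $O(T^{-\alpha}(1+\sqrt\cE))$. Together with \eqref{eq:qv}, we obtain
\[
\sum_{t=r}^{s-1}D_t\ge\cE-\frac{C\cE}T-C\nu(1+\sqrt\cE)\log^2T.
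\]
The AM--GM inequality gives \eqref{eq:energy}.

\emph{The displacement.} By Lemma~\ref{lem:geom} and \eqref{eq:two},
\begin{equation}\label{eq:dx}
x^{t+1}-x^t=\frac{M(x^t)b^t}t+t^{-\alpha}M(x^t)\xi^t+O\big(\|\Delta z^t\|_{x^t}^2+T^{-1-\alpha}\big).
\end{equation}
Since $|M(x)\xi|\le C\|\xi\|_x$, the first terms sum to $O(\sqrt{\cE(s-r)/T})$. For the second terms, apply Lemma~\ref{lem:reverse} to each coordinate, with $V_t\le C\nu^2/T$ and $R_t\le CT^{-1/2}$. For the remainder, use \eqref{eq:qv} and the bound $\cE\le C(s-r)$, which follows from $N_t\le C\sqrt T$. These estimates give \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plateau}]
In a quiet window, \eqref{eq:move} implies
\begin{equation}\label{eq:holder}
|x^t-x^{t'}|\le C\log^3T\,\sqrt{|t-t'|/T}.
\end{equation}
Fix $t_0$ in the window, and put $B_i=\{k:x_i^{t_0}[k]\ge T^{-\gamma}\}$ and $B=\prod_iB_i$. Choose an integer interval $J=[r,s]$ in the window that contains $t_0$ and has $s-r=\lceil T^{1-3\gamma}\rceil$. By \eqref{eq:holder}, each action in $B_i$ has probability at least $T^{-\gamma}/2$ throughout $J$.

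Fix two profiles $q,q'\in B$, and let $\mathbf 1_k$ denote the unit vector of action $k$. For $S\subseteq[n]$, define
\[
f_S(x)=\Phi\big((\mathbf 1_{q_j}-\mathbf 1_{q'_j})_{j\in S},\,x_{-S}\big),\qquad
\delta_S=\max_{t\in J}|f_S(x^t)|,\qquad H_S=\frac1{|J|}\sum_{t\in J}\|\nabla f_S(x^t)\|_{x^t}^2.
\]
Thus $f_\emptyset=\Phi$. Over all $S$, $q$, and $q'$, there are only finitely many such polynomials. We show by induction that $\delta_S$ is polynomially small for every nonempty $S$.

\emph{A small gradient makes the next derivative small.} Let $i\notin S$. Then $f_{S\cup\{i\}}$ is the difference of the $q_i$ and $q_i'$ coordinates of $\nabla_{x_i}f_S$. On $J$, both coordinates have weight $1/\theta_i''\ge cT^{-2\gamma}$ in the seminorm. Hence $f_{S\cup\{i\}}^2\le CT^{2\gamma}\|\nabla f_S\|_x^2$ there. By \eqref{eq:holder}, we have $|f_{S\cup\{i\}}(x^t)|\ge\delta_{S\cup\{i\}}/2$ on at least a fraction $c\delta_{S\cup\{i\}}^2/\log^6T$ of $J$. Averaging over $J$ gives
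\begin{equation}\label{eq:step1}
\delta_{S\cup\{i\}}^4=\tO(T^{2\gamma}H_S).
\end{equation}

\emph{A small derivative has small quadratic variation.} Let $S\ne\emptyset$, and write $f_t=f_S(x^t)$. Put $X_t=\ip{\nabla f_S(x^t)}{\xi^t}_{x^t}$, which is bounded, and let $\Gamma_t$ be the conditional mean of $X_t^2$. By \eqref{eq:dx},
\[
f_{t+1}-f_t=t^{-1/2}X_t+O\big((1+N_t)/T\big).
\]
Insert this into the identity
\[
\sum_{t=r}^{s-1}(f_{t+1}-f_t)^2=f_s^2-f_r^2-2\sum_{t=r}^{s-1}f_t(f_{t+1}-f_t).
\]
Lemma~\ref{lem:reverse} bounds $|\sum_tt^{-1/2}f_tX_t|$ by $\tO(\delta_S+1/T)$. Since the window is quiet, $\sum_t(1+N_t)/T$ and $\sum_t(1+N_t^2)/T$ are $\tO(1)$. It follows that $\sum_tX_t^2/t=\tO(\delta_S+1/T)$. A second application of Lemma~\ref{lem:reverse} gives $|\sum_t(X_t^2-\Gamma_t)/t|=\tO(T^{-1/2})$. Therefore,
\begin{equation}\label{eq:gamma}
\frac1{|J|}\sum_{t\in J}\Gamma_t=\tO\big(T^{3\gamma}(\delta_S+T^{-1/2})\big).
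\end{equation}

\emph{The quadratic variation controls the gradient.} At $x=x^t$ with $t\in J$, put
\[
\chi(a)=\prod_{j\in S}(\mathbf 1_{q_j}-\mathbf 1_{q_j'})[a_j]\prod_{j\notin S}x_j[a_j].
\]
Then $\nabla f_S(x)=\sum_a\chi(a)U(a)$. Indeed, for a player outside $S$ this follows from multilinearity. For a player $j\in S$ both sides vanish, because $U_j(a)$ does not depend on $a_j$. Moreover, $\sum_a\chi(a)=0$ and $\sum_a\chi(a)^2/x(a)\le(4T^\gamma)^n$. By Cauchy--Schwarz,
\[
\|\nabla f_S(x)\|_x^4=\Big(\sum_a\chi(a)\ip{\nabla f_S(x)}{U(a)-v(x)}_x\Big)^2\le(4T^\gamma)^n\,\Gamma_t.
\]
Averaging over $J$ and using \eqref{eq:step1} and \eqref{eq:gamma}, we obtain, for $i\notin S\ne\emptyset$,
\begin{equation}\label{eq:step2}
\delta_{S\cup\{i\}}^8=\tO(T^{4\gamma}H_S^2)=\tO\big(T^{(n+7)\gamma}(\delta_S+T^{-1/2})\big).
\end{equation}

\emph{The induction.} By \eqref{eq:vN} and quietness, $H_\emptyset=\tO(T^{3\gamma-1})$. So \eqref{eq:step1} gives $\delta_{\{i\}}\le T^{-1/9}$ for large $T$. Since $(n+7)\gamma<9^{-n}$, repeated use of \eqref{eq:step2} gives $\delta_S\le T^{-9^{-|S|}}$ for every nonempty $S$. This holds uniformly in $t_0$, $q$, and $q'$.

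\emph{The plateau.} Let $x=x^{t_0}$ and $q\in B$, and display the dependence of $f_S$ on $q$ and $q'$. Expanding $\Phi$ around $x$ by multilinearity,
\[
\phi(q)=\sum_{S\subseteq[n]}\Phi\big((\mathbf 1_{q_j}-x_j)_{j\in S},x_{-S}\big)
=\Phi(x)+\sum_{S\ne\emptyset}\;\sum_{q'\in\cA}x(q')f_S^{q,q'}(x).
\]
The terms with $q'\in B$ are $o(1)$ by the induction. The profiles outside $B$ have total probability at most $dT^{-\gamma}$. Hence $\phi(q)=\Phi(x)+o(1)$ uniformly over $q\in B$. Since $\phi$ takes finitely many values, it is constant on $B$ once $T$ is large.

Finally, let $a\in B$. Then $U_i(a)$ is constant on $B_i$. Taking $\mu$ to be that constant in the definition of the seminorm gives $\|U(a)\|_x^2\le CT^{-\gamma}$. The profiles outside $B$ contribute at most $CT^{-\gamma}$ to $\sigma_{t_0}^2$ as well, which completes the proof.
\end{proof}

\end{document}
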